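\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\pstep}[2]{\par\smallskip\noindent\textbf{Step #1. \boldmath #2}}

\numberwithin{equation}{section}

\begin{document}

\title[The Guarneri--Combes--Last Bound Without Averaging]{The Guarneri--Combes--Last Bound Without Time Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that in one dimension, a spectral measure of positive Hausdorff dimension $\alpha$ forces a wave packet to spread at all times, and not only on average. The Guarneri--Combes--Last bound for the $p$-th moment of the position operator holds without time averaging if $p>2/\alpha$ on the half-line and, for real initial states, if $p>4/\alpha$ on the line. For smaller $p$ it holds with an explicit smaller exponent. The results apply to Jacobi matrices and to discrete and continuum Schr\"odinger operators. We also construct bounded Jacobi matrices which show that both thresholds and all the exponents are optimal.
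\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the quantum evolution generated by a Jacobi matrix
\begin{equation}\label{e.jacobi}
(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},
\end{equation}
where the $a_n$ are positive and bounded and the $b_n$ are real. The choice $a_n\equiv1$ gives the discrete Schr\"odinger operators. The operator acts either on $\ell^2(\N)$, where $\N=\{0,1,\ldots\}$ and $u_{-1}=0$, or on $\ell^2(\Z)$. We put $\nu=1$ in the first case and $\nu=2$ in the second. The spreading of an initial state $\psi$ is measured by the moments
\[
M_p(t)=\|e^{-itJ}\psi\|_{(p)}^2,\qquad \|\phi\|_{(p)}^2=\sum_n(1+|n|)^p|\phi_n|^2,\qquad p>0 .
\]

Two classical results derive spreading from continuity of the spectral measure $\mu_\psi$:
\begin{enumerate}[(i)]
\item The RAGE theorem: if $\mu_\psi$ has no atoms, then the probability of finding the particle in a given finite set tends to zero in the Ces\`aro sense.
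\item The bound of Guarneri \cite{G}, Combes \cite{C} and Last \cite{L}: if $\mu_\psi$ is not $\alpha$-singular, then for every $p>0$,
\begin{equation}\label{e.gcl}
\frac1T\int_0^TM_p(t)\,dt\ge cT^{\alpha p}.
\end{equation}
\end{enumerate}
Both rest on mean square estimates for Fourier transforms of measures. Hausdorff continuity implies no pointwise decay of these transforms, and it does not prevent $e^{-itJ}\psi$ from coming back arbitrarily close to $\psi$. In particular, the average in (i) cannot be dropped. The later refinements of (ii), and the lower bounds obtained from transfer matrices, concern time averages as well; see \cite{BGT,DT03,GKT,KL} and the survey \cite{D}.

Much less is known at individual times. Upper bounds without averaging were established in \cite{DT08}. Lower bounds at all times have been obtained mainly in the presence of absolutely continuous spectrum, for instance for periodic and quasi-periodic operators \cite{AK,DLY,GK}. Whether an absolutely continuous component always suffices in one dimension was asked in \cite{DMY}, and pointwise ballistic bounds for Jacobi matrices under this hypothesis appear in the recent preprint \cite{PB}, which is the work closest to ours. For singular spectrum there is pointwise information in particular models, such as Leclerc's phase-averaged estimate for the Fibonacci Hamiltonian \cite{Le}. To our knowledge it has remained open whether the hypothesis of (ii) with $\alpha<1$ implies any power-law lower bound on $M_p(t)$ itself.

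We determine how much of (ii) survives when the average is removed. Let $\psi$ have a finite $p$-th moment, let it be real if $\nu=2$, and suppose that $\alpha=\dim_H\mu_\psi>0$. We show that
\begin{equation}\label{e.main}
\beta^-(p):=\liminf_{t\to\infty}\frac{\log M_p(t)}{p\log t}\ \ge\ \gamma_\nu(\alpha,p):=\min\Big\{\alpha,\ 1-\frac{2\nu(1-\alpha)}{\alpha p}\Big\}.
\end{equation}
Conversely, for each $\nu$ and each $\alpha\in(0,1)$ there is a bounded Jacobi matrix with $\dim_H\mu_{\delta_0}=\alpha$ and $\beta^-(p)=\max\{0,\gamma_\nu(\alpha,p)\}$ for all $p>0$. Thus the exponent in \eqref{e.gcl} is valid without averaging, for all Jacobi matrices, precisely when $p\ge2\nu/\alpha$. For $p=2$ it follows that the mean square displacement tends to infinity if the dimension exceeds $1/2$ on the half-line, or $2/3$ on the line, and that neither number can be lowered.

The proof of \eqref{e.main} does not involve Fourier decay. If the wave packet is concentrated within distance $N$ of the origin at time $t$, then $e^{-itE}$ is close, on most of the spectral measure, to a rational function of degree $O(N)$ when $\nu=1$, and to a line in $\C$ that depends rationally on $E$ when $\nu=2$. Such objects can keep pace with $e^{-itE}$ for only $O(N)$ revolutions. Elsewhere the measure has to concentrate near isolated points, and Hausdorff continuity limits this concentration. The two values of $\nu$ behave differently because a line can be tangent to the unit circle.

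We use the following terminology. A finite measure $\mu$ on $\R$ is \emph{$\alpha$-singular} if it is carried by a set of zero $\alpha$-dimensional Hausdorff measure, and $\dim_H\mu$ is the infimum of the Hausdorff dimensions of the Borel sets that carry $\mu$. We write $[\mu]_\alpha=\sup_I\mu(I)/|I|^\alpha$, where $I$ runs over the intervals. The letters $c$ and $C$ denote positive constants that may change from line to line.

Section~\ref{s.approx} contains the underlying statement about polynomial approximation. In Section~\ref{s.lower} we deduce the dynamical bounds, first for Jacobi matrices and then for continuum Schr\"odinger operators, and apply them to two standard models with singular continuous spectrum. The examples are constructed in Section~\ref{s.examples}.

\section{Polynomial Approximation of Oscillating Exponentials}\label{s.approx}

Fix $\nu\in\{1,2\}$, $\alpha\in(0,1)$ and $p>0$, and define for $t\ge2$
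\begin{equation}\label{e.Phi}
\Phi(t)=
\begin{cases}
t^{\alpha p}, & p>2\nu/\alpha,\\
t^{\alpha p}(\log t)^{-p}, & p=2\nu/\alpha,\\
t^{\,p-2\nu(1-\alpha)/\alpha}, & p<2\nu/\alpha.
\end{cases}
\end{equation}
A \emph{pair of degree $N$} consists of two $\C^\nu$-valued polynomials $P,Q$ of degree at most $N$, where $P$ has real coefficients if $\nu=2$. A dot denotes the bilinear product on $\C^\nu$. The goal of this section is the following estimate.

\begin{theorem}\label{t.approx}
Let $\rho$ be a finite measure with compact support in $\R$, let $v:\R\to\R^\nu$ be a bounded Borel function, and let $g\in L^2(\rho)$ be such that $|g|^2\rho$ is not $\alpha$-singular. Then there is $c>0$ with the following property. If $t\ge2$, $L\ge1$, and $(P_j,Q_j)$, $j\ge0$, are pairs of degree $2^j$ such that
\begin{equation}\label{e.hyp}
\sum_{j\ge0}2^{jp}\Big(\|g-v\cdot P_j\|_{L^2(\rho)}^2+\|e^{-itE}g-v\cdot Q_j\|_{L^2(\rho)}^2\Big)\le L^p,
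\end{equation}
then $L^p\ge c\,\Phi(t)$.
\end{theorem}

The proof requires two lemmas.

\begin{lemma}\label{l.slow}
Let $f$ be a real $C^3$ function on $(E-d,E+d)$ with $|f|\le2$, and suppose that none of $f',f'',f'''$ changes sign. Then $|f'(E)|\le4/d$ and $|f''(E)|\le16/d^2$.
\end{lemma}

\begin{proof}
The function $|f'|$ is monotone, so it is at least $|f'(E)|$ on one half of the interval. Integration over that half gives $d\,|f'(E)|\le4$. By the same argument, $|f'|\le8/d$ on $(E-d/2,E+d/2)$, and since $f'$ has one sign, its oscillation there is at most $8/d$. As $|f''|$ is also monotone, we get $(d/2)|f''(E)|\le8/d$.
\end{proof}

Given $t>0$, we call the intervals $[\frac{k}{10t},\frac{k+1}{10t}]$, $k\in\Z$, \emph{cells}. For a pair $(P,Q)$ and $\eps>0$, let $S(P,Q,\eps)$ be the set of all $E\in\R$ for which there is $v\in\R^\nu$ with
\begin{equation}\label{e.S}
v\cdot P(E)\ne0\quad\text{and}\quad\Big|e^{-itE}-\frac{v\cdot Q(E)}{v\cdot P(E)}\Big|\le\eps .
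\end{equation}

\begin{lemma}\label{l.cover}
There is an absolute constant $C$ with the following property. For every $t>0$ and every pair $(P,Q)$ of degree $N\ge1$, one can designate at most $CN$ cells as \emph{bad} in such a way that for every other cell $W$ and every $0<\eps\le1/4$, the set $S(P,Q,\eps)\cap W$ is covered by two intervals of length at most $8\eps^{1/\nu}/t$.
\end{lemma}

\begin{proof}
Write $S=S(P,Q,\eps)$. We may assume that $S(P,Q,1/4)$ is not empty, so that $P\not\equiv0$ and $Q\not\equiv0$.

\pstep{1}{The quotient in \eqref{e.S} lies on a line that does not depend on $v$.}
We claim that it lies on $A(E)+\R B(E)$, where $A=A_1/A_2$, the polynomials $A_1,A_2,B$ have degree at most $2N$, the polynomial $A_2$ is real, and $A_2B\not\equiv0$.

If $\nu=1$, take $A_1=0$, $A_2=1$ and $B(E)=Q(E)\overline{P(E)}$ for $E\in\R$. If $\nu=2$, let $P^\perp$ be the rotation of $P$ by a right angle. Any $v$ with $v\cdot P(E)\ne0$ is a nonzero multiple of $P(E)+\lambda P^\perp(E)$ for some $\lambda\in\R$, and then
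\[
\frac{v\cdot Q}{v\cdot P}=\frac{P\cdot Q+\lambda\,P^\perp\cdot Q}{P\cdot P}.
\]
If $P^\perp\cdot Q\not\equiv0$, take $A_1=P\cdot Q$, $A_2=P\cdot P$ and $B=P^\perp\cdot Q$. Otherwise $P\cdot Q\not\equiv0$, and we take $A_1=0$, $A_2=1$ and $B=P\cdot Q$.

Away from the real zeros of $A_2B$, define
\[
f_1=\frac{\Re B}{|B|},\qquad f_2=\frac{\Im B}{|B|},\qquad f_3=\frac{\Im(A\overline B)}{|B|},
\]
and
\[
F_0=f_1\sin tE+f_2\cos tE,\qquad F_1=f_1\cos tE-f_2\sin tE,\qquad F=F_0+f_3 .
\]
The distance from $e^{-itE}$ to the line $A+\R B$ equals $|\Im((A-e^{-itE})\overline B)|/|B|=|F|$. Hence $|F|\le\eps$ at the points of $S$ where $F$ is defined. Note that $F_0^2+F_1^2=1$, and that $f_3=0$ if $\nu=1$.

\pstep{2}{Choice of the bad cells.}
With $Y=A_2^4|B|^2$, we have $f_i=X_{i,0}Y^{-1/2}$, where $Y$ and $X_{i,0}$ are real polynomials of degree $O(N)$. Therefore $f_i^{(k)}=X_{i,k}Y^{-k-1/2}$ for $k\le3$, with real polynomials $X_{i,k}$ of degree $O(N)$. Let $Z$ consist of the real zeros of those among the polynomials $Y$, $X_{i,k}$ and $X_{3,0}^2-4Y$ that do not vanish identically. A cell is declared bad if its distance to $Z$ is at most $400/t$. Since $Z$ has $O(N)$ points, there are $O(N)$ bad cells.

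Let $W$ be any other cell, and let $I$ be the component of $\R\setminus Z$ containing it. Either $|f_3|>2$ throughout $I$, or $|f_3|\le2$ throughout $I$. In the first case $|F|>1$ on $W$, so that $S\cap W=\emptyset$. In the second case, Lemma~\ref{l.slow} with $d=400/t$ gives $|f_i'|\le t/100$ and $|f_i''|\le t^2/10^4$ on $W$ for $i=1,2,3$. By differentiation, $F_0$ and $F_1$ then vary by less than $1/9$ on $W$, and
\begin{equation}\label{e.derivs}
|F'-tF_1|\le\frac{t}{20},\qquad|F''+t^2F_0|\le\frac{t^2}{20}\qquad\text{on }W.
\end{equation}

\pstep{3}{The remaining cells.}
We finish with the usual sublevel set argument of van der Corput type. Suppose that $E_0\in S\cap W$. If $|F_1(E_0)|\ge1/2$, then $|F'|\ge t/4$ on $W$ by \eqref{e.derivs}, and $S\cap W$ lies in an interval of length $8\eps/t$. This is always the case for $\nu=1$, since then $|F_0(E_0)|\le\eps\le1/4$.

Otherwise $\nu=2$ and $|F_0(E_0)|\ge1/2$, so that $|F''|\ge t^2/4$ on $W$. Then $W$ is a union of at most two intervals on which $F$ is monotone. On each of them $|F(x)-F(y)|\ge t^2(x-y)^2/8$, so each meets $S$ in a set of diameter at most $4\sqrt\eps/t$.
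\end{proof}

To reach the exponent $\alpha p$, we apply this lemma to all degrees simultaneously and sort the cells according to the first degree at which they are bad.

\begin{proof}[Proof of Theorem~\ref{t.approx}]
Let $\sigma=|g|^2\rho$. The constants below depend only on $\sigma$, $\alpha$ and $p$. By the theorem of Rogers and Taylor (see \cite{R,L}), the set where
\[
\limsup_{r\downarrow0}r^{-\alpha}\sigma((E-r,E+r))=\infty
\]
has zero $\alpha$-dimensional Hausdorff measure. It therefore does not carry $\sigma$, and for some $k$ the set
\[
K=\{E:\ g(E)\ne0\text{ and }\sigma((E-r,E+r))\le kr^\alpha\text{ for all }r>0\}\cap\supp\sigma
\]
has $\sigma(K)>0$. Clearly,
\begin{equation}\label{e.holder}
\sigma(K\cap I)\le C|I|^\alpha\quad\text{for every interval }I.
\end{equation}

On $K$, consider the relative errors
\[
e_j=\frac{|g-v\cdot P_j|+|e^{-itE}g-v\cdot Q_j|}{|g|}.
\]
By \eqref{e.hyp}, $\int_K\sum_j2^{jp}e_j^2\,d\sigma\le2L^p$. Chebyshev's inequality gives a set $G\subset K$ with $\sigma(G)\ge\sigma(K)/2$ on which, for all $j$ at once,
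\[
2e_j\le\eps_j:=4\sigma(K)^{-1/2}(2^{-j}L)^{p/2}.
\]
Let $j_0$ be the least $j\ge0$ with $\eps_j\le1/4$. Since $L\ge1$, we have $cL\le2^{j_0}\le CL$. For $j\ge j_0$ we have on $G$ that $|v\cdot P_j|\ge|g|/2$ and $|e^{-itE}\,v\cdot P_j-v\cdot Q_j|\le e_j|g|$. Thus
\begin{equation}\label{e.GinS}
G\subset S(P_j,Q_j,\eps_j)\quad\text{for all }j\ge j_0 .
\end{equation}

As $\Phi(t)\le Ct^p$, we may assume that $L\le t$. Let $j_1$ be the least $j\ge j_0$ with $2^j\ge t$, so that $2^{j_1}\le Ct$. For a cell $W$ that meets $G$, let $j(W)$ be the least $j\in[j_0,j_1]$ such that $W$ is bad for $(P_j,Q_j)$, and put $j(W)=j_1+1$ if there is none. At most $C2^j$ cells have $j(W)=j$. For $j\le j_1$ this follows from Lemma~\ref{l.cover}, and for $j=j_1+1$ it holds because $G$ meets at most $Ct$ cells.

Put $\theta=\alpha p/(2\nu)$. If $j(W)=j_0$, then $\sigma(G\cap W)\le Ct^{-\alpha}$ by \eqref{e.holder}. If $j(W)=j>j_0$, then $W$ is not bad for $(P_{j-1},Q_{j-1})$, and \eqref{e.GinS}, Lemma~\ref{l.cover} and \eqref{e.holder} give
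\[
\sigma(G\cap W)\le Ct^{-\alpha}\eps_{j-1}^{\alpha/\nu}\le Ct^{-\alpha}(2^{-j}L)^\theta .
\]
Summing over the cells, we obtain
\[
t^\alpha\le C\sum_{j=j_0}^{j_1+1}2^j(2^{-j}L)^\theta\le
\begin{cases}
CL,&\theta>1,\\
CL\log t,&\theta=1,\\
CL^\theta t^{1-\theta},&\theta<1.
\end{cases}
\]
In each of the three cases this says that $L^p\ge c\,\Phi(t)$.
\end{proof}

\section{Lower Bounds at All Times}\label{s.lower}

\subsection{Jacobi matrices}

Let $J$ be given by \eqref{e.jacobi}. Since $(a_n)$ is bounded, $J$ is essentially self-adjoint on the finitely supported sequences. The function $\Phi$ is the one from \eqref{e.Phi}.

\begin{theorem}\label{t.main}
Let $0<\alpha<1$ and $p>0$. Suppose that $\|\psi\|_{(p)}<\infty$ and that $\mu_\psi$ is not $\alpha$-singular. If $\nu=2$, suppose also that $\psi$ is real. Then there is $c>0$ such that
\[
M_p(t)\ge c\,\Phi(t)\quad\text{for all }t\ge2.
\]
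In particular, $M_p(t)\ge ct^{\alpha p}$ if $p>2\nu/\alpha$. For complex $\psi$ and $\nu=2$, the same bounds hold for $M_p(t)+M_p(-t)$.
\end{theorem}

\begin{proof}
We use the eigenfunction expansion; see \cite[Section~2.5]{T00}. Let $u_n(E)$ be the $\R^\nu$-valued solution of $Ju=Eu$ with $u_0=1$ if $\nu=1$, and with $u_0=(1,0)$, $u_1=(0,1)$ if $\nu=2$. It is a real polynomial in $E$ of degree at most $|n|$. There are a finite measure $\rho$ and a Borel function $R(E)$, with values in the real positive semidefinite $\nu\times\nu$ matrices of trace one, such that $\phi\mapsto\hat\phi=\sum_n\phi_nu_n$ extends to a unitary map onto $L^2(\R,\C^\nu;R\,d\rho)$ which turns $J$ into multiplication by $E$.

Let $v_1,\ldots,v_\nu$ be the rows of $R^{1/2}$. Each map $\phi\mapsto v_k\cdot\hat\phi$ is a contraction into $L^2(\rho)$, and $\mu_\psi=\sum_k|v_k\cdot\hat\psi|^2\rho$. Hence we can choose $v=v_k$, and restrict $\rho$ to a compact interval, in such a way that $g=v\cdot\hat\psi$ satisfies the hypothesis of Theorem~\ref{t.approx}.

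Fix $t\ge2$ with $M_p(t)<\infty$, and let $\phi=e^{-itJ}\psi$, so that $v\cdot\hat\phi=e^{-itE}g$. The polynomials
\[
P_j=\sum_{|n|<2^j}\psi_nu_n,\qquad Q_j=\sum_{|n|<2^j}\phi_nu_n
\]
form a pair of degree $2^j$. The left-hand side of \eqref{e.hyp} is at most
\[
\sum_{j\ge0}2^{jp}\sum_{|n|\ge2^j}\big(|\psi_n|^2+|\phi_n|^2\big)\le C\big(M_p(0)+M_p(t)\big).
\]
Since $M_p(t)\ge\|\psi\|^2>0$, Theorem~\ref{t.approx} applies with $L^p=CM_p(t)$, where $C$ does not depend on $t$. This proves the first assertion.

Finally, let $\psi$ be complex. Since $J$ is real, $\mu_\psi=\mu_{\Re\psi}+\mu_{\Im\psi}$, and one of the two summands is not $\alpha$-singular. Both $e^{-itJ}\Re\psi$ and $e^{-itJ}\Im\psi$ are fixed linear combinations of $e^{-itJ}\psi$ and $\overline{e^{itJ}\psi}$, so the last assertion follows from the real case.
\end{proof}

\begin{coro}\label{c.exponents}
Suppose that $\|\psi\|_{(p)}<\infty$, that $\psi$ is real if $\nu=2$, and that $\alpha=\dim_H\mu_\psi\in(0,1]$. Then \eqref{e.main} holds. In particular, if $p=2$ and $\alpha>\nu/(\nu+1)$, then $M_2(t)\to\infty$.
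\end{coro}

\begin{proof}
The measure $\mu_\psi$ is not $\alpha'$-singular for any $\alpha'<\alpha$. Apply Theorem~\ref{t.main} and let $\alpha'\uparrow\alpha$.
\end{proof}

Any lower bound for the dimension of a spectral measure now gives a dynamical bound at all times. We mention two examples with $a_n\equiv1$ and $\psi=\delta_0$.

On $\Z$, let $b_n=\lambda\chi_{[1-\vartheta,1)}(n\vartheta+\omega\bmod1)$, where $\lambda\ne0$ and the partial quotients of the irrational number $\vartheta\in(0,1)$ have bounded Ces\`aro means. By \cite{DKL}, there is $\alpha\in(0,1)$, depending on $\lambda$ and $\vartheta$, such that $[\mu_{\delta_0}]_\alpha<\infty$ for every $\omega$. Hence $M_p(t)\ge ct^{\alpha p}$ for every $\omega$, every $p>4/\alpha$ and all $t\ge2$.

On $\N$, let $b_n=\lambda(n+1)^{-1/2}\xi_n$, where $0<\lambda<2$ and the $\xi_n$ are independent and uniformly distributed on $[-\sqrt3,\sqrt3]$. By \cite{KLS}, the spectral measure almost surely has local dimension $1-\lambda^2/(4-E^2)$ on $|E|<\sqrt{4-\lambda^2}$. Hence, almost surely, $\beta^-(p)\ge1-\lambda^2/4$ for $p\ge8/(4-\lambda^2)$, and $\beta^-(2)\ge(4-2\lambda^2)/(4-\lambda^2)$.

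\subsection{Continuum Schr\"odinger operators}

Let $H=-d^2/dx^2+V$, where $V$ is real and $\sup_x\int_x^{x+1}|V|<\infty$. We consider $H$ on $L^2(0,\infty)$ with a self-adjoint boundary condition at $0$, in which case $\nu=1$, or on $L^2(\R)$, in which case $\nu=2$. The norm $\|\cdot\|_{(p)}$ and the moments are now defined with the weight $(1+|x|)^p$.

\begin{theorem}\label{t.continuum}
Theorem~\ref{t.main} and Corollary~\ref{c.exponents} hold with $H$ in place of $J$.
\end{theorem}

\begin{proof}
The eigenfunction expansion \cite[Chapter~9]{T} has the same form as before, with a locally finite measure $\rho$ and $\hat\phi(E)=\int\phi(x)u(x,E)\,dx$. Here $u(x,z)$ is the $\C^\nu$-valued solution with the standard initial data at $0$. It is entire in $z$ and real for real $z$. Choose $v$ and $g$ as above, with $\rho$ restricted to an interval $[-A,A]$. By Gronwall's inequality, $|u(x,z)|\le Ce^{C|x|}$ for $|z|\le2A$.

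For $\phi\in L^2$ and $\kappa>0$, let $\Pi_j\phi$ be the Taylor polynomial of degree $2^j$ at $z=0$ of
\[
z\mapsto\int_{|x|<\kappa2^j}\phi(x)u(x,z)\,dx .
\]
By Cauchy's estimates, the Taylor remainder on $[-A,A]$ is at most $Ce^{C\kappa2^j}2^{-2^j}\|\phi\|$. Fix $\kappa$ so small that this is at most $Ce^{-2^{j-1}}\|\phi\|$. Then
\[
\sum_{j\ge0}2^{jp}\|v\cdot\hat\phi-v\cdot\Pi_j\phi\|_{L^2(\rho)}^2
\le C\sum_{j\ge0}2^{jp}\Big(\int_{|x|\ge\kappa2^j}|\phi|^2+e^{-2^j}\|\phi\|^2\Big),
\]
which is at most $C\|\phi\|_{(p)}^2$. The earlier argument now applies with $P_j=\Pi_j\psi$ and $Q_j=\Pi_je^{-itH}\psi$.
\end{proof}

\section{Revivals and the Optimality of the Bounds}\label{s.examples}

From now on $\alpha\in(0,1)$ is fixed and the initial state is $\psi=\delta_0$. We write $\mu$ for its spectral measure.

\begin{theorem}\label{t.examples}
For each $\nu\in\{1,2\}$ there is a bounded Jacobi matrix, on $\N$ if $\nu=1$ and on $\Z$ if $\nu=2$, such that $[\mu]_\alpha<\infty$, $\dim_H\mu=\alpha$, and
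\begin{equation}\label{e.equality}
\beta^-(p)=\max\{0,\gamma_\nu(\alpha,p)\}\quad\text{for all }p>0.
\end{equation}
Moreover, $\liminf_{t\to\infty}M_p(t)<\infty$ whenever $p<2\nu(1-\alpha)/\alpha$.
\end{theorem}

The operator will be a limit of approximants, each of which controls the dynamics up to a finite time, as in the constructions of \cite{DJLS,L}. The basic step concentrates the spectral measure near an arithmetic progression, in the manner of the classical sets of Jarn\'ik and Eggleston \cite{E}. This makes the wave packet return up to a small error $\eta$. On the line, a second step reduces the nonlocal part of the error to $\eta^2$.

\subsection{Notation and preliminary estimates}\label{ss.notation}

All Jacobi matrices in this section live on an interval of $\Z$ and have norm at most $3$. We extend them by zero to $\ell^2(\Z)$. If $t\ge1$, $|s|\le t$ and $|k|\ge20t$, the exponential series gives
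\[
|\langle\delta_k,e^{-isJ}\delta_0\rangle|\le\sum_{l\ge|k|}\frac{(3t)^l}{l!}\le2^{1-|k|}.
\]
Hence, with $C$ depending only on $p$,
\begin{equation}\label{e.tail}
\|\chi_{\{|k|\ge20t\}}e^{-isJ}\delta_0\|_{(p)}\le C2^{-10t}\qquad(|s|\le t).
\end{equation}
We record three consequences. First, for every vector $\xi$ and $t\ge1$,
\begin{equation}\label{e.compare}
M_p(t)^{1/2}\le\|\xi\|_{(p)}+Ct^{p/2}\|e^{-itJ}\delta_0-\xi\|+C2^{-10t}.
\end{equation}
Second, $\|e^{-isJ}\delta_k\|_{(p)}\le C_k(1+|s|)^{p/2}$ for each site $k$. With $\hat f(s)=\int f(E)e^{-isE}\,dE$, Fourier inversion yields
\begin{equation}\label{e.smooth}
\|f(J)\delta_k\|_{(p)}\le C_k\int|\hat f(s)|(1+|s|)^{p/2}\,ds,\qquad f\in C_c^\infty(\R).
\end{equation}
Third, if $J_n\to J$ entrywise, then the measures $\mu$ converge weakly, and $M_p(t)$ converges for each fixed $p$ and $t$.

Let $\Lambda\subset\Z$ be a half-line that contains $0$ and points in either direction, and let $e$ be the basis vector at its endpoint. A Jacobi matrix $J$ on $\Lambda$ is determined by the spectral measure $\rho$ of $e$, which we call its \emph{boundary measure}. By Favard's theorem, every probability measure with infinite compact support is a boundary measure, and a probability measure supported on exactly $N$ points corresponds to a Jacobi matrix on the first $N$ sites of $\Lambda$. Each Jacobi coefficient is a smooth function of finitely many moments of $\rho$. The same is true of the orthonormal polynomial $q$ whose degree is the distance from the endpoint to $0$. This polynomial satisfies
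\[
\delta_0=q(J)e,\qquad\mu=q^2\rho .
\]

We call a Jacobi matrix on such a half-line \emph{admissible} if $\|J\|<3$ and $[\mu]_\alpha<2$. We call it \emph{smooth} if its boundary measure has a density $w\in C_c^\infty(\R)$. Fix a smooth probability density $\varphi$ that is positive on $(-1,1)$ and zero elsewhere, and put $\varphi_r(E)=r^{-1}\varphi(E/r)$.

\begin{lemma}\label{l.smoothing}
Every admissible matrix is an entrywise limit of smooth admissible matrices on the same half-line.
\end{lemma}

\begin{proof}
Take the boundary measures $\rho_\eps=\rho*\varphi_\eps$ with $\eps\downarrow0$. They are supported in $(-3,3)$ for small $\eps$, and each of their moments differs from that of $\rho$ by $O(\eps)$. Hence the Jacobi coefficients converge, and $|q_\eps(E)|\le|q(E')|+C\eps$ whenever $|E'|\le3$ and $|E-E'|\le\eps$. For every $\kappa>0$ it follows that
\[
q_\eps^2\rho_\eps\le(1+\kappa)\,\mu*\varphi_\eps+C_\kappa\eps^2\rho_\eps .
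\]
Now $[\mu*\varphi_\eps]_\alpha\le[\mu]_\alpha<2$, and $[\rho_\eps]_\alpha\le C\eps^{-\alpha}$ because $\rho_\eps(I)\le\min\{1,C|I|/\eps\}$. It remains to choose first $\kappa$ and then $\eps$ small.
\end{proof}

The next two constructions depend on a large integer $n$ through the parameters
\begin{equation}\label{e.params}
\tau=2\pi n,\qquad r=\Big(\frac{\log n}{n}\Big)^{1/\alpha},\qquad\eta=nr=\tau^{-(1-\alpha)/\alpha+o(1)}.
\end{equation}
Constants will not depend on $n$. For a probability density $w\in C_c^\infty(\R)$, let $w^{[n]}$ be the probability measure that gives mass $c_nw(j/n)/n$ to the point $j/n$, $j\in\Z$. The normalizing factor $c_n$ tends to $1$.

\begin{lemma}\label{l.holder}
Let $\mu_n\to\mu$ weakly, where these are probability measures and $[\mu]_\alpha<2$. Suppose that for all intervals $I$,
\begin{equation}\label{e.twobounds}
\mu_n(I)\le C\Big(|I|+\frac1n\Big)\quad\text{and}\quad\mu_n(I)\le\frac{C|I|}{\eta}.
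\end{equation}
Then $[\mu_n]_\alpha<2$ for all large $n$.
\end{lemma}

\begin{proof}
By \eqref{e.twobounds} and \eqref{e.params},
\[
\mu_n(I)\le C|I|+\frac Cn\min\Big\{1,\frac{|I|}{r}\Big\}\le C|I|+\frac{C|I|^\alpha}{\log n}.
\]
As $\alpha<1$, there is $d>0$ such that $\mu_n(I)\le|I|^\alpha$ for $|I|\le d$ and all large $n$. For $|I|>d$, we use that $\mu_n(I)\to\mu(I)$ uniformly in $I$, which holds because $\mu$ has no atoms.
\end{proof}

\subsection{Comb measures}

\begin{prop}\label{p.comb}
Let $J$ be smooth and admissible, with boundary density $w$. Let $J_n$ be the matrix on the same half-line with boundary measure $w^{[n]}*\varphi_r$. Then $J_n\to J$ entrywise, and $J_n$ is admissible for large $n$. For each $p>0$ and all large $n$, its moments satisfy
\begin{equation}\label{e.comb}
M_p(\tau)\le2+C\tau^p\eta^2\quad\text{and}\quad M_p(T)\le C\tau^p,
\end{equation}
where $T=\lfloor1/\eta\rfloor\tau=\tau^{1/\alpha+o(1)}$.
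\end{prop}

\begin{proof}
The boundary measures converge weakly to $w\,dE$, are eventually supported in $(-3,3)$, and satisfy \eqref{e.twobounds}. The polynomials $q_n$ converge, so the measures $\mu_n$ satisfy \eqref{e.twobounds} too. Admissibility follows from Lemma~\ref{l.holder}.

The spectrum of $J_n$ lies within distance $r$ of $\frac1n\Z$. Hence $D=e^{-i\tau J_n}-1$ has norm at most $\tau r=2\pi\eta$, and \eqref{e.compare} with $\xi=\delta_0$ gives the first bound in \eqref{e.comb}.

For $k\ge1$, the vector $D^k\delta_0$ has norm at most $(2\pi\eta)^k$. It is a linear combination of the vectors $e^{-il\tau J_n}\delta_0$, $0\le l\le k$, and the absolute values of the coefficients add up to $2^k$. By \eqref{e.tail} with $t=k\tau$, we have for large $n$ and all $k\ge1$
\[
\|D^k\delta_0\|_{(p)}\le C(k\tau)^{p/2}(2\pi\eta)^k+C2^{k-10k\tau}\le C(k\tau)^{p/2}(2\pi\eta)^k .
\]
With $N=\lfloor1/\eta\rfloor$ we have $e^{-iTJ_n}=(1+D)^N$ and $\binom Nk\le\eta^{-k}/k!$. Therefore
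\[
M_p(T)^{1/2}\le1+C\tau^{p/2}\sum_{k\ge1}\frac{k^{p/2}(2\pi)^k}{k!}\le C\tau^{p/2}.\qedhere
\]
\end{proof}

\subsection{Coupling two combs}

Let $J$ be smooth and admissible on $\Lambda$, with boundary density $w$. Choose a probability density $\tilde w\in C_c^\infty(-3,3)$ that is positive on $\supp w$. Let $\tilde e$ be the basis vector at the endpoint of the complementary half-line $\Z\setminus\Lambda$, and let $\tilde J$ be the matrix on that half-line with boundary density $\tilde w$.

For large $n$, let $J'$ be the finite Jacobi matrix with boundary measure $w^{[n]}$, placed on an initial segment of $\Lambda$. The length of this segment tends to infinity, so it contains $0$, and $\delta_0=q_n(J')e$ with $q_n\to q$. Let $J''$ be the matrix on $\Z\setminus\Lambda$ with boundary measure $\tilde w^{[n]}*\varphi_r$. We join the two by a weak bond:
\begin{equation}\label{e.coupled}
J_n=J'\oplus J''+h\big(\langle e,\cdot\rangle\tilde e+\langle\tilde e,\cdot\rangle e\big),\qquad h=\kappa\eta .
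\end{equation}
This is a Jacobi matrix on a half-line that points in the direction opposite to $\Lambda$ and contains any given finite set once $n$ is large. Entrywise, $J_n\to J\oplus\tilde J$, and $\delta_0$ has the same evolution under $J\oplus\tilde J$ as under $J$.

\begin{prop}\label{p.coupled}
If the constant $\kappa>0$ is small enough, then $J_n$ is admissible for large $n$. For each $p>0$ and all large $n$, its moments satisfy
\begin{equation}\label{e.coupledbound}
M_p(\tau)\le2+C\tau^p\eta^4 .
\end{equation}
\end{prop}

\begin{proof}
Since $h\to0$, we have $\|J_n\|<3$ for large $n$. By Lemma~\ref{l.holder}, admissibility will follow from \eqref{e.twobounds}. For $z=E+iy$ with $|E|\le4$ and $0<y\le1$, put
\[
m_k(z)=\int\frac{q_n(x)^k}{x-z}\,dw^{[n]}(x)\quad(k=0,1,2),\qquad\tilde m(z)=\langle\tilde e,(J''-z)^{-1}\tilde e\rangle,
\]
and $\lambda=h^2\tilde m$. The compression of $(J_n-z)^{-1}$ to the block of $J'$ is the inverse of $J'-z-\lambda\langle e,\cdot\rangle e$. The rank one formula therefore gives
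\begin{equation}\label{e.G}
G(z):=\langle\delta_0,(J_n-z)^{-1}\delta_0\rangle=m_2+\frac{\lambda m_1^2}{1-\lambda m_0}.
\end{equation}

\pstep{1}{The first bound in \eqref{e.twobounds}.}
The measures $w^{[n]}$ and $\tilde w^{[n]}*\varphi_r$ give mass $O(1/n)$ to intervals of length $1/n$. For $y=1/n$ it follows that $m_0$, $m_1$ and $\tilde m$ are $O(\log n)$, and that $\Im m_2\le C$. By \eqref{e.G},
\[
\Im G(E+i/n)\le C+Ch^2(\log n)^3\le C,
\]
and so $\mu_n([E-\frac1n,E+\frac1n])\le C/n$.

\pstep{2}{The second bound in \eqref{e.twobounds}.}
The Cauchy transform of $\varphi$ is bounded in the upper half-plane. Thus the two points of $\frac1n\Z$ nearest to $E$ contribute $O(1/(nr))$ to $\tilde m(z)$, while the others contribute $O(\log n)$ in total. Hence $|\tilde m|\le C_1/\eta$ for all $z$ under consideration. In the same way, $|m_0(z)|\le C_1/\eta$ if the distance from $z$ to the atoms of $w^{[n]}$ is at least $r/2$. Here $C_1$ depends on neither $n$ nor $\kappa$, and we fix $\kappa\le1/(2C_1)$. Then $|\lambda|\le\eta/(4C_1)$, and at the points just mentioned,
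\begin{equation}\label{e.ginverse}
\Big|\frac1{m_0}-\lambda\Big|\ge c\eta .
\end{equation}

Suppose instead that $|z-x|<r/2$ for an atom $x$ of $w^{[n]}$. Then $\tilde w(x)\ge c$. The Poisson integral of $\varphi$ is bounded below on the upper half-disk of radius $1/2$, so $\Im\tilde m(z)\ge c/(nr)$ and $\Im\lambda\ge c\eta$. Since $\Im(1/m_0)<0$, we obtain \eqref{e.ginverse} in this case as well.

Thus $g=m_0/(1-\lambda m_0)$ satisfies $|g|\le C/\eta$ throughout. Write $m_k=q_n(z)^km_0+R_k$. The terms $R_k$ are integrals of difference quotients of $q_n^k$, so they are uniformly bounded. Substitution into \eqref{e.G} gives
\[
G=R_2+q_n^2g+2\lambda q_nR_1g+\lambda R_1^2(1+\lambda g).
\]
Hence $|G|\le C/\eta$, and $\mu_n$ has a density bounded by $C/\eta$.

\pstep{3}{The state at time $\tau$.}
Let $\|\cdot\|_1$ denote the norm of $L^1(0,\tau)$. For $f\in C_c^\infty(\R)$, Poisson summation gives
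\[
\frac1n\sum_{j\in\Z}f(j/n)e^{-isj/n}=\sum_{l\in\Z}\hat f(s+l\tau),
\]
and the norm $\|\cdot\|_1$ of this function of $s$ is at most $\int_\R|\hat f|$. We apply this to $w$, $\tilde w$ and $q_nw$, and use $|\hat\varphi|\le1$. It follows that the norms $\|\cdot\|_1$ of $\langle e,e^{-isJ'}e\rangle$, of $\langle\tilde e,e^{-isJ''}\tilde e\rangle$, and of
\begin{equation}\label{e.x0}
x_0(s)=\langle e,e^{-isJ'}\delta_0\rangle=\frac{c_n}{n}\sum_{j}(q_nw)(j/n)e^{-isj/n}
\end{equation}
are bounded uniformly in $n$.

Write $e^{-isJ_n}\delta_0=\psi_1(s)\oplus\psi_2(s)$ according to \eqref{e.coupled}, and put $x_1=\langle e,\psi_1\rangle$ and $x_2=\langle\tilde e,\psi_2\rangle$. By Duhamel's formula,
\begin{align*}
\psi_1(s)&=e^{-isJ'}\delta_0-ih\int_0^sx_2(u)\,e^{-i(s-u)J'}e\,du,\\
\psi_2(s)&=-ih\int_0^sx_1(u)\,e^{-i(s-u)J''}\tilde e\,du .
\end{align*}
Taking inner products with $e$ and $\tilde e$, we get $\|x_1-x_0\|_1\le Ch\|x_2\|_1$ and $\|x_2\|_1\le Ch\|x_1\|_1$. For large $n$ this implies $\|x_2\|_1\le Ch$ and $\|x_1-x_0\|_1\le Ch^2$. Since $e^{-i\tau J'}=1$, we conclude that, in $\ell^2$,
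\[
\psi_1(\tau)=\delta_0+O(h^2),\qquad\psi_2(\tau)=-ih\,\Xi(J'')\tilde e+O(h^3),
\]
where
\[
\Xi(E)=\int_0^\tau x_0(u)e^{-i(\tau-u)E}\,du .
\]

By \eqref{e.x0}, $\Xi$ agrees on $\frac1n\Z$ with $f_n=2\pi c_nq_nw$. Moreover, $|\Xi'|\le\tau\|x_0\|_1\le C\tau$ and $|f_n'|\le C$. The spectrum of $J''$ lies within distance $r$ of $\frac1n\Z$, so $|\Xi-f_n|\le C\eta$ on it. Therefore
\[
\|e^{-i\tau J_n}\delta_0-\xi\|\le C\eta^2,\qquad\text{where }\ \xi=\delta_0-ihf_n(J'')\tilde e .
\]
The functions $f_n$ converge in $C_c^\infty(\R)$, and the site of $\tilde e$ does not depend on $n$. Thus \eqref{e.smooth} gives $\|\xi\|_{(p)}\le1+Ch$, and \eqref{e.coupledbound} follows from \eqref{e.compare}.
\end{proof}

\subsection{Proof of Theorem~\ref{t.examples}}

Enumerate the positive rationals as $p_1,p_2,\ldots$. We construct admissible matrices $J^{(k)}$ and times $t_k,T_k\ge k$ such that the moments of $J^{(k)}$ satisfy
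\begin{equation}\label{e.induction}
M_p(t_i)<3+t_i^{\,p-2\nu(1-\alpha)/\alpha+1/i},\qquad M_p(T_i)<T_i^{\,\alpha p+1/i}
\end{equation}
for all $1\le i\le k$ and $p\in\{p_1,\ldots,p_i\}$. Let $J^{(0)}$ be the free matrix on $\N$. It is admissible, since its spectral measure has a density bounded by $1/\pi$.

Given $J^{(k-1)}$, apply Lemma~\ref{l.smoothing} and then Proposition~\ref{p.comb} with $n$ large, and put $T_k=T$. If $\nu=1$, put $t_k=\tau$ and call the resulting matrix $J^{(k)}$. If $\nu=2$, continue by applying Lemma~\ref{l.smoothing} once more and then Proposition~\ref{p.coupled}, with a new value of $n$ so large that the new half-line contains $[-k-1,k+1]$. In this case $t_k$ is the new value of $\tau$, and $J^{(k)}$ is the matrix \eqref{e.coupled}.

By \eqref{e.params}, \eqref{e.comb} and \eqref{e.coupledbound}, each inequality in \eqref{e.induction} with $i=k$ holds when it is introduced, provided that $n$ is large enough. By the continuity of $M_p(t)$ noted in Subsection~\ref{ss.notation}, every replacement can be made so as to preserve the finitely many strict inequalities obtained before it. Every replacement can also be made so as to move finitely many prescribed coefficients on the current half-line by an arbitrarily small amount. For $k\ge2$ we may therefore require that
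\[
\big|a_j^{(k)}/a_j^{(k-1)}-1\big|+\big|b_j^{(k)}-b_j^{(k-1)}\big|\le2^{-k}\quad\text{for }|j|<k,
\]
with the restriction $j\ge0$ if $\nu=1$.

The coefficients then converge, and the limits of the $a_j^{(k)}$ are positive. They define a Jacobi matrix $J$ with $\|J\|\le3$, on $\N$ if $\nu=1$ and on $\Z$ if $\nu=2$. By weak convergence, $[\mu]_\alpha\le2$, so $\mu$ is not $\alpha$-singular. The inequalities \eqref{e.induction} hold for $J$ in non-strict form for all $i$.

For rational $p$, these inequalities give $\beta^-(p)\le\max\{0,\gamma_\nu(\alpha,p)\}$, and they show that $M_p(t_i)$ is bounded if $p<2\nu(1-\alpha)/\alpha$. Both statements extend to real $p$, because $M_p$ is nondecreasing in $p$ and $\gamma_\nu$ is continuous. The reverse inequality in \eqref{e.equality} follows from Theorem~\ref{t.main} and $M_p\ge1$. Finally, $\dim_H\mu\ge\alpha$, and strict inequality would contradict \eqref{e.equality} for large $p$ by Corollary~\ref{c.exponents}. \qed

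\medskip

The examples rely on the freedom to prescribe the boundary measure, and so their off-diagonal entries are not constant. We have not determined whether the thresholds $2/\alpha$ and $4/\alpha$ remain optimal among operators with $a_n\equiv1$. We also do not know whether, for complex initial states on the line, Theorem~\ref{t.main} holds in each time direction separately.

\end{document}
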